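# The analog category of a finite group: a short proof and an exact formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudsen and Weinberger proved that the analog category of a finite group is proportional to the order of its largest Sylow subgroup, up to a factor of three. We give a short proof of their theorem, which also determines the invariant exactly. For the upper bound, we replace their inductive construction of contractible $G$-complexes by a single cut-and-paste operation on self-maps of a skeleton of a simplex.

## 1. Introduction

Let $G$ be a nontrivial finite group, and write $N(H)$ for the normalizer of a subgroup $H$. Let $K_m$ be the space of probability measures on $G$ supported on at most $m$ points. It is the $(m-1)$-skeleton of the simplex spanned by $G$, and $G$ acts on it by left translation. The *analog category* of $G$ is given by
$$
\operatorname{acat}(G)+1=\min\{m : \text{there is a $G$-map } EG\to K_m\}.
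$$

This is the working definition in [KW2]. The original definition [KW1] (compare [DJ]) asks for a continuous choice, for each $b\in BG$, of a probability measure on at most $m$ paths from the basepoint to $b$. The two are formally equivalent. The based path space and $EG$ map to each other over $BG$, and measures push forward, so paths may be replaced by points in the fibre of $EG\to BG$. The measures on these fibres form the bundle $EG\times_G K_m\to BG$, whose sections are the $G$-maps $EG\to K_m$.

### Previous results

The bound $\operatorname{acat}(G)+1\le |G|$ is proved in [KW1], and Dranishnikov [D] showed that equality holds for groups of prime order. Knudsen and Weinberger [KW2] extended the equality to all $p$-groups. Their main theorem is the best general result I know of.

**Theorem (Knudsen–Weinberger [KW2]).** *If $|G|$ is not a prime power and $P$ is a Sylow subgroup of maximal order, then*
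$$
\min\Big\{2,\frac{|N(P)|}{|P|}\Big\}\le \frac{\operatorname{acat}(G)+1}{|P|}\le 3 .
$$

### What is new

For a subgroup $P\le G$, put
$$
c(P)=\min\{\,2|P|,\ |N(P)|\,\}.
$$

**Theorem A.** *For every nontrivial finite group $G$,*
$$
\operatorname{acat}(G)+1=\max\{\,c(P): P \text{ a Sylow subgroup of } G\,\}.
$$

If $P$ is a Sylow subgroup of maximal order, the right side lies between $c(P)$ and $2|P|$. So Theorem A contains the Knudsen–Weinberger theorem, with $3$ replaced by the optimal constant $2$. The inequality $\ge$ in Theorem A is due to [KW2]. The inequality $\le$ is new. We prove both, without using any result of [KW2].

**The upper bound** is the main simplification. The proof in [KW2] builds a $G$-complex for each prime, by induction on the depth of intersections of Sylow subgroups. It uses Assadi's Smith-theoretic projectivity results and the Eilenberg swindle. It then assembles these complexes into a contractible one and maps the result to $K_m$.

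We need none of these constructions or results. We show that the degree of an equivariant self-map of $K_m$ can be changed by certain multiples of the index of a Sylow subgroup. These indices have no common factor, and this lets us reach degree zero. An explicit recursion then gives the map from $EG$. The only tools are homotopy extension, singular homology and the Hurewicz theorem.

**The lower bound** in [KW2] uses $p$-completion and the generalized Sullivan conjecture [C, DMN]. Our proof also needs one deep theorem, but only Miller's original one, which is non-equivariant and involves no completion.

**Miller's theorem [M, Theorem A].** *If $\Gamma$ is a finite group and $Y$ is a finite-dimensional pointed CW complex, then the space of pointed maps $B\Gamma\to Y$ is weakly contractible.*

### Sources of the ideas

For representation spheres, it is a known technique to change the degree of an equivariant map near an orbit, and to use a map of degree zero to obtain maps from free complexes. See [Ba], [AKS, §3], [AK] and [CWY, Lemma 12]. Lemma 1 below is a version of the second step. The new point is Lemma 2, which carries out the first step on $K_m$, although this space is in general not a manifold.

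Section 3 combines the standard passage to the Frattini quotient with Borel's localization argument [Bo]. Compare Jackowski [J], who showed that a homotopy fixed point of a $p$-group on a finite complex forces a fixed point.

### Fixed sets

A measure is fixed by $H\le G$ exactly when it is a convex combination of the uniform measures on the cosets $Hg$. Hence, as observed in [KW2],
$$
K_m^H \text{ is the $d(H)$-skeleton of a simplex, where } d(H)=\lfloor m/|H|\rfloor-1. \tag{1}
$$
In particular, $K_m^H$ is empty if $|H|>m$. Otherwise it is $(d(H)-1)$-connected and has dimension at most $d(H)$.

## 2. The upper bound

**Lemma 1.** *Let $K$ be a nonempty finite $G$-complex. If some $G$-map $f:K\to K$ is non-equivariantly null-homotopic, then there is a $G$-map $EG\to K$.*

*Proof.* Let $f_t$ be a homotopy from $f_0=f$ to a constant map $f_1$. Define a $G$-map on the join by
$$
\mu:G*K\to K,\qquad \mu\big(tg+(1-t)x\big)=g\,f_t(g^{-1}x).
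$$
This is well defined because the right side is independent of $g$ when $t=0$ and independent of $x$ when $t=1$.

Let $E_n$ be the join of $n$ copies of $G$, included in $E_{n+1}$ as the first $n$ factors. Define $G$-maps $e_n:E_n\to K$ by
$$
e_1=\mu|_G,\qquad e_{n+1}=\mu\circ(\mathrm{id}_G*e_n).
$$
Then $e_2$ extends $e_1$, and by induction $e_{n+1}$ extends $e_n$. Together these maps define a $G$-map on the free contractible complex $\bigcup_n E_n=EG$. ∎

Now let $K=K_m$ with $3\le m<|G|$. Say that a self-map of $K$ *has degree* $a\in\mathbb Z$ if it induces multiplication by $a$ on $H_{m-1}(K;\mathbb Z)$. The space $K$ is homotopy equivalent to a wedge of spheres of dimension $m-1\ge2$. It therefore has non-equivariant self-maps of every degree. By the Hurewicz theorem, those of degree $0$ are null-homotopic.

**Lemma 2.** *Let $P\le G$ be any subgroup with $c(P)\le m$. Suppose $f:K\to K$ is a $G$-map of degree $a$ and $h:K\to K$ is a $P$-map of degree $b$. Then there is a $G$-map $K\to K$ of degree*
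$$
a+[G:P]\,(b-a).
$$

*Proof.* We deform $h$ until it agrees with $f$ away from a small neighbourhood of a finite set. We then paste its $[G:P]$ translates into $f$.

Let $T$ be the barycentric subdivision of $K$. For a $k$-simplex $\sigma$ of $T$, the stabilizer $G_\sigma$ fixes $\sigma$ pointwise, and it is the stabilizer of every interior point of $\sigma$. Put $P_\sigma=P\cap G_\sigma$. By (1),
$$
k\le d(G_\sigma)\le d(P_\sigma).
$$
Call $\sigma$ *critical* if $k=d(P_\sigma)$.

**Step 1.** *There is a finite $P$-invariant set $F\subset K$ that meets the interior of every critical simplex and satisfies $gF\cap F=\varnothing$ for all $g\notin P$.*

If $\sigma$ is critical, then
$$
(k+1)|G_\sigma|\le m<(k+2)|P_\sigma|.
$$
Thus $|G_\sigma|<2|P_\sigma|$, and so $G_\sigma=P_\sigma\le P$.

If moreover $k=0$, then $|P|\le c(P)\le m<2|P_\sigma|$. This forces $P_\sigma=P$ and $c(P)<2|P|$, whence $N(P)=P$. So if $v$ and $gv$ are both critical vertices, they both have stabilizer $P$, and then $g\in N(P)=P$ and $gv=v$. That is, distinct critical vertices lie in distinct $G$-orbits.

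Choose one simplex from each $P$-orbit of critical simplices, and an interior point of each chosen simplex, so that the chosen points lie in distinct $G$-orbits. For vertices this condition is automatic, and in the other simplices there are infinitely many points to choose from. Let $F$ be the union of the $P$-orbits of the chosen points.

Suppose $gux=u'y$, with $x,y$ chosen points and $u,u'\in P$. Then $x=y$ and $u'^{-1}gu\in G_x\le P$, so $g\in P$. This completes Step 1.

Let $U$ be the open $\varepsilon$-neighbourhood of $F$ in $K$, for the Euclidean metric, which is $G$-invariant. Take $\varepsilon$ so small that the sets $g\overline U$, for $gP\in G/P$, are pairwise disjoint. Take an iterated barycentric subdivision of $T$ of mesh less than $\varepsilon$, and let $L$ be the union of its closed simplices that miss $F$. Then $L$ is a $P$-subcomplex containing $K\setminus U$.

**Step 2.** *The restrictions $f|_L$ and $h|_L$ are $P$-homotopic as maps $L\to K$.*

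We construct the homotopy on the sets $L\cap\sigma$, for $\sigma$ in $T$, in order of increasing $k=\dim\sigma$. It suffices to treat one $\sigma$ in each $P$-orbit, keeping the homotopy inside $K^{P_\sigma}$, and then translate by $P$. By equivariance, $f|_\sigma$, $h|_\sigma$ and the homotopy already constructed on $L\cap\partial\sigma$ all take values in $K^{P_\sigma}$.

This space is $(d(P_\sigma)-1)$-connected, so the homotopy extends over all cells of dimension less than $d(P_\sigma)$. This settles the case where $\sigma$ is not critical. If $\sigma$ is a critical vertex, then $L\cap\sigma$ is empty.

Suppose $\sigma$ is critical and $k\ge1$. Since $F$ meets $\sigma$, at least one $k$-simplex of the subdivided $\sigma$ is missing from $L\cap\sigma$. As long as any $k$-simplex remains, some remaining one shares a $(k-1)$-face with a missing one. We collapse it through that face, which does not lie in $\partial\sigma$.

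In this way $L\cap\sigma$ deformation retracts onto a subcomplex $L_0$ that contains $L\cap\partial\sigma$ and has dimension less than $k=d(P_\sigma)$. The homotopy extends over $L_0$ by connectivity. It then extends over $L\cap\sigma$, because $(L\cap\sigma)\times I$ retracts onto $\big((L\cap\sigma)\times\partial I\big)\cup (L_0\times I)$.

**Step 3.** *Pasting.*

By Step 2 and the equivariant homotopy extension property, we may change $h$ by a $P$-homotopy so that $h=f$ outside $U$. The map $h_g=ghg^{-1}$ then depends only on the coset $gP$, has degree $b$, and equals $f$ outside $gU$. Hence
$$
f'=\begin{cases} h_g&\text{on } g\overline U,\\ f&\text{outside }\bigcup_g gU\end{cases}
$$
is a well-defined continuous $G$-map.

The homology of $K$ can be computed from singular simplices $\tau$ small enough to meet at most one of the sets $g\overline U$. For such $\tau$ we have the identity of chains
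$$
f'\tau-f\tau=\sum_{gP\in G/P}(h_g\tau-f\tau).
$$
So $f'$ has degree $a+[G:P](b-a)$. ∎

**Proof of the upper bound in Theorem A.** Let $m$ be the maximum of $c(P)$ over the Sylow subgroups, so $m\le |G|$. We must find a $G$-map $EG\to K_m$. If $m=|G|$, take the constant map to the uniform measure. If $m\le2$, then every Sylow subgroup has order at most $2$, so $|G|=2=m$. We may therefore assume $3\le m<|G|$.

Let $D\subset\mathbb Z$ be the set of degrees of $G$-maps $K\to K$. It contains $1$ and is closed under multiplication. By Lemma 1, it suffices to show that $0\in D$.

Let $p$ be a prime dividing $|G|$, let $P$ be a Sylow $p$-subgroup, and put $n=[G:P]$. Apply Lemma 2, taking $h$ to be first the constant map to the uniform measure on $P$, and then the identity. This shows that $D$ is closed under
$$
A(a)=(1-n)a\qquad\text{and}\qquad B(a)=(1-n)a+n .
$$
If $n\equiv1 \pmod p$, then $p$ divides $A(1)$. Otherwise Fermat's little theorem gives $BA^{p-2}(a)\equiv a+n\pmod p$. Since $p\nmid n$, iterating this operation reaches every residue class. In both cases $D$ contains a multiple of $p$.

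Multiplying powers of these elements, we find $a\in D$ divisible by $|G|$. Apply Lemma 2 once more, with $P$ the trivial subgroup, for which $c(P)\le2\le m$, and with $h$ any map of degree $a-a/|G|$. The resulting $G$-map has degree $0$. ∎

## 3. The lower bound

Let $P$ be a Sylow $p$-subgroup and $N=N(P)$. Suppose there is a $G$-map $EG\to K=K_m$, where now $m\ge 1$ is arbitrary. We must show that $m\ge c(P)$, so assume $m<2|P|$. By (1), $K^P$ is then a finite set, possibly empty. We show that it contains a point fixed by $N$. By (1) this gives $m\ge|N|$, as required.

**Reduction to an elementary abelian group.** Let $\Phi$ be the Frattini subgroup of $P$, the intersection of its maximal subgroups. It is normal in $N$, and $V=P/\Phi$ is an elementary abelian normal subgroup of $W=N/\Phi$.

Consider the finite $W$-complex $Y=K/\Phi$. An orbit $\Phi x$ is fixed by $V$ exactly when $\Phi P_x=P$. This forces $P_x=P$, since otherwise $P_x$ and $\Phi$ would lie in a common maximal subgroup. Thus $Y^V=K^P$ as $N$-sets, and we need a point of $Y^V$ fixed by $W$.

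The space $EG/\Phi$ is a model for $B\Phi$ on which $W$ acts. By Miller's theorem, the evaluation fibration $\operatorname{Map}(EG/\Phi,Y)\to Y$ has weakly contractible fibres. So the inclusion of the constant maps
$$
Y\longrightarrow \operatorname{Map}(EG/\Phi,\,Y)
$$
is a weak equivalence. It is $W$-equivariant for the conjugation action on the target. The target has a $W$-fixed point, namely the map induced by $EG\to K$. Since $EW$ is a free $W$-complex, the constant map from $EW$ to this point lifts through the weak equivalence, up to $W$-homotopy. We obtain a $W$-map
$$
e:EW\to Y .
$$

**Localization.** For a $W$-space $X$, let $H_V^*(X)=H^*((EW\times X)/V;\mathbb F_p)$. This is an algebra over $H^*(V)=H^*(V;\mathbb F_p)$, and $W$ acts on it by ring automorphisms. With $\beta$ the Bockstein, consider the $W$-invariant class
$$
\omega=\prod_{0\ne x\in H^1(V)}\beta x,\qquad\text{and put}\qquad R=H^*(V)[\omega^{-1}].
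$$
Modulo a nilpotent ideal, $H^*(V)$ is a polynomial ring in which each factor $\beta x$ is nonzero. Hence $R$ is an integral domain modulo a nilpotent ideal. In particular, $R\neq0$ and its only idempotents are $0$ and $1$.

The class $\omega$ restricts to zero on every proper subgroup $V'<V$, because some nonzero $x\in H^1(V)=\operatorname{Hom}(V,\mathbb F_p)$ does. So $H_V^*(V/V')[\omega^{-1}]=0$. Since $Y$ is obtained from $Y^V$ by attaching finitely many cells $V/V'\times D^j$ with $V'$ proper, restriction gives an isomorphism
$$
H_V^*(Y)[\omega^{-1}]\;\cong\;H_V^*(Y^V)[\omega^{-1}]\;=\;\prod_{y\in Y^V}R .
$$

The graph of $e$ defines a $W$-map $EW/V\to (EW\times Y)/V$. It therefore induces a $W$-equivariant unital ring homomorphism
$$
\prod_{y\in Y^V}R\longrightarrow R .
$$
The coordinate idempotents $1_y$ are orthogonal and sum to $1$, and each is sent to $0$ or $1$. So exactly one of them is sent to $1$. Since $W$ permutes the $1_y$ as it permutes the points of $Y^V$, the corresponding point $y$ is fixed by $W$. This completes the proof of Theorem A. ∎

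## 4. Sharpness of the universal bound

The formula also settles when the bound $\operatorname{acat}(G)+1\le|G|$ is attained.

**Corollary.** *We have $\operatorname{acat}(G)+1=|G|$ if and only if $G$ has a Sylow subgroup of index at most $2$.*

*Proof.* If $c(P)=|G|$, then $|G|\le2|P|$. Conversely, a subgroup $P$ of index at most $2$ is normal, so $c(P)=|G|$. ∎

In particular, the bound is strict for the "3-special" groups, those of order $3p^s$ with $p\ne3$ and $p^s>3$. This case was left open in [KW2]. Strictness alone can also be deduced from the degree-zero maps of [AK] on the sphere $K_{|G|-1}$.

Finally, let $G$ be cyclic of order $p\ell$, where $p>\ell$ are primes. Theorem A gives $\operatorname{acat}(G)+1=2p$. So the constant $2$ cannot be lowered. As $\ell$ grows, the difference $|G|-(\operatorname{acat}(G)+1)$ tends to infinity and the ratio $(\operatorname{acat}(G)+1)/|G|$ tends to zero. Together with the Corollary, this recovers all the sharpness statements of [KW2].
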